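\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\CT{\mathop{\mathrm{CT}}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\V}{\mathcal V}

\begin{document}

\title{A Short Proof of the First Layer Formulas\\ for the $q$-Dyson Product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Lv--Xin--Zhou formula for the first layer
coefficients of the $q$-Dyson product. A pigeonhole argument and the
Combinatorial Nullstellensatz yield linear relations among these
coefficients. The relations are triangular modulo $q$, and the proposed
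formula satisfies them because of a telescoping sum. The
Zeilberger--Bressoud $q$-Dyson Theorem is not assumed, and is proved along
the way.
\end{abstract}

{\small \emph{Mathematics Subject Classification}. Primary 05A30,
secondary 33D70.}

{\small \emph{Key words}. $q$-Dyson product, constant term, first layer
formula, Combinatorial Nullstellensatz}

\section{Introduction}

\subsection{Notation}
All coefficients lie in $K=\mathbb Q(q)$. Let $n\ge0$, let
$\ba=(a_0,\dots,a_n)$ be a vector of nonnegative integers, and let
$\be_0,\dots,\be_n$ be the unit vectors of $\mathbb Z^{n+1}$. For
$\bb\in\mathbb Z^{n+1}$ and $k\ge0$ we write
\begin{align*}
&|\bb|:=b_0+\dots+b_n,\qquad \bx^{\bb}:=x_0^{b_0}\cdots x_n^{b_n},\\
&(z)_k:=(1-z)(1-zq)\cdots(1-zq^{k-1}),\qquad [k]:=1+q+\dots+q^{k-1},\\
&D_n(\bx,\ba,q):=\prod_{0\le i<j\le n}
\Bigl(\frac{x_i}{x_j}\Bigr)_{\!a_i}\Bigl(\frac{qx_j}{x_i}\Bigr)_{\!a_j}
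\qquad(\text{the $q$-Dyson product}).
\end{align*}
The constant term of a Laurent polynomial $F$ is denoted by $\CT_\bx F$.
The following quantities depend on a set $T\subseteq\{0,\dots,n\}$, which
will always be clear from the context:
\begin{align*}
&\sigma(T):=\sum_{i\in T}a_i,\qquad
w_i:=\begin{cases}a_i,&i\notin T,\\ 0,&i\in T,\end{cases}\\
&W_i:=w_0+\dots+w_{i-1}\quad(W_0=0),\qquad W:=W_{n+1}=|\ba|-\sigma(T).
\end{align*}
We call $\bb$ \emph{admissible} if $b_i\ge-1$ for all $i$. For such $\bb$
we put $I(\bb):=\{i: b_i=-1\}$ and
\begin{equation}\label{e-Lb}
L_\bb(T):=\sum_{i=0}^n b_iW_i=\sum_{i=0}^n w_i\,(b_{i+1}+\dots+b_n).
\end{equation}

\subsection{Main results}
Dyson's constant term conjecture \cite{dyson} of 1962 was settled by Gunson
and by Wilson \cite{wilson}, and Good \cite{good} later found a very short
proof. It is the case $q=1$ of the following identity, which was proposed
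by Andrews \cite{andrews}.

\begin{thm}[Zeilberger--Bressoud \cite{zb}]\label{t-dyson}
For all nonnegative integers $a_0,\dots,a_n$,
\[
\CT_\bx D_n(\bx,\ba,q)=\frac{(q)_{|\ba|}}{(q)_{a_0}\cdots(q)_{a_n}}.
\]
\end{thm}

Shorter proofs were given by Gessel and Xin \cite{gx} and by K\'arolyi and
Nagy \cite{kn}. Multiplying the product by a monomial of degree zero with
squarefree denominator leads to the \emph{first layer} coefficients.
Stembridge \cite{st87} evaluated them for equal parameters, and Sills
\cite{sills} conjectured three cases for unequal parameters. The general
formula, which is the subject of this paper, is due to Lv, Xin and Zhou.

\begin{thm}[Main Theorem; {\cite[Theorem 1.3]{lxz}}]\label{t-main}
Suppose that $0=i_1<\dots<i_m<n$ and $0<j_1<\dots<j_\nu\le n$, and that no
$j_l$ belongs to $I_0=\{i_1,\dots,i_m\}$. If $p_1,\dots,p_\nu$ are positive
integers with sum $m$, then
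\begin{multline}\label{e-main}
\CT_\bx\frac{x_{j_1}^{p_1}\cdots x_{j_\nu}^{p_\nu}}{x_{i_1}\cdots x_{i_m}}
D_n(\bx,\ba,q)\\
=\frac{(q)_{|\ba|}}{(q)_{a_0}\cdots(q)_{a_n}}
\sum_{\varnothing\ne T\subseteq I_0}(-1)^{|T|}q^{L(T)}
\frac{1-q^{\sigma(T)}}{1-q^{1+|\ba|-\sigma(T)}},
\end{multline}
where
\[
L(T)=\sum_{l\in I_0}\sum_{i=l}^nw_i-\sum_{l=1}^{\nu}p_l\sum_{i=j_l}^nw_i.
\]
\end{thm}

The case $m=1$ is the first of Sills' conjectures.

\begin{cor}\label{c-sills}
For $1\le r\le n$,
\[
\CT_\bx\frac{x_r}{x_0}D_n(\bx,\ba,q)
=-q^{a_1+\dots+a_{r-1}}\,\frac{1-q^{a_0}}{1-q^{1+|\ba|-a_0}}\,
\frac{(q)_{|\ba|}}{(q)_{a_0}\cdots(q)_{a_n}}.
\]
\end{cor}

It is easier to treat the whole first layer at once. Let $\V$ be the
finite-dimensional $K$-space spanned by the monomials $\bx^\bb$ with $\bb$
admissible and $|\bb|=0$. Define a linear functional $\Psi$ on $\V$ by
\begin{equation}\label{e-Psi}
\Psi(\bx^\bb):=\sum_{T\subseteq I(\bb)}(-1)^{|T|}\,q^{L_\bb(T)}\,
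\frac{[\,|\ba|+1]}{[W+1]}.
\end{equation}
Note that $\Psi(1)=1$.

\begin{thm}\label{t-layer}
For every $F\in\V$,
\[
\CT_\bx F\,D_n(\bx,\ba,q)=\Psi(F)\,\CT_\bx D_n(\bx,\ba,q).
\]
\end{thm}

Theorems \ref{t-dyson} and \ref{t-main} each follow from this in a few
lines. The cases with $i_1>0$ or $i_m=n$ are included; that they reduce to
Theorem \ref{t-main} by a cyclic symmetry was already observed in
\cite{lxz} (see also \cite{zhou}).

The proof in \cite{lxz} regards the constant term as a polynomial in
$q^{a_0}$ and evaluates it at nonpositive integers $a_0$. It uses iterated
Laurent series, repeated partial fraction decompositions, a lemma on
tournaments, a long evaluation of the surviving terms, and Theorem
\ref{t-dyson}. We know of no other proof of the full statement, but
interpolation has since been applied to parts of it. K\'arolyi, Lascoux and
Warnaar \cite[Section 5]{klw} gave new derivations of a conjecture of
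Sills. K\'arolyi, Nagy, Petrov and Volkov \cite[Section 4]{knpv} evaluated
a particular combination of first layer coefficients, which at $q=1$
recovers the case $\nu=1$. Ekhad and Zeilberger \cite{ez} gave an algorithm
for any one specified coefficient.

Our argument is closest to \cite{kn} and \cite{knpv}. We take from
\cite{kn} the grid of powers of $q$ and the spacing of the points where
$D_n$ is nonzero. As in \cite{knpv}, a variable in the denominator gets one
more grid point. Altering the lower order terms of a polynomial to make it
vanish on a grid is a device used by Karasev and Petrov \cite{kp}, and the
use of linear relations among coefficients goes back to Stembridge's work
on equal parameters \cite{st87,st88}. The new observation is that a certain
\emph{linear form is constant} on the grid points where $D_n$ is nonzero.
This gives enough relations to determine the first layer, so we never have
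to list these points or compute the value of $D_n$ at any of them. The only
fact used without proof is Lagrange interpolation in one variable.

In Section 2 we state two main lemmas and deduce all the results above from
them. Section 3 contains the two elementary facts behind the first main
lemma. The main lemmas are proved in Sections 4 and 5.

\section{The proofs and their consequences}

We begin with the cyclic symmetry of the product, which is known
\cite{kadell,lxz}.

\begin{lem}\label{l-rot}
For $0\le j\le n$, put
\[
\by=(x_j,\dots,x_n,x_0/q,\dots,x_{j-1}/q),\qquad
\ba'=(a_j,\dots,a_n,a_0,\dots,a_{j-1}).
\]
Then $D_n(\bx,\ba,q)=D_n(\by,\ba',q)$, and $\CT_\bx=\CT_\by$.
\end{lem}
\begin{proof}
Only the pairs of indices $l<j\le k$ change their order. Such a pair
contributes $(qx_k/x_l)_{a_k}(x_l/x_k)_{a_l}$ to both products. Rescaling
and permuting the variables does not affect constant terms.
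\end{proof}

For $0\le j\le n$, define the linear form
\begin{equation}\label{e-lambda}
\lambda_j(\bx):=x_j+\sum_{l<j}[a_l]\,x_l+q\sum_{l\ge j}[a_l]\,x_l .
\end{equation}
By a \emph{relator} we mean a product $\bx^\bc\lambda_j$ in which $\bc$ is
admissible, $|\bc|=-1$ and $c_j\ge0$. Every relator belongs to $\V$.

\begin{lem}[Main Lemma 1]\label{l-main1}
If $R$ is a relator, then $\CT_\bx R\,D_n(\bx,\ba,q)=0$.
\end{lem}

\begin{lem}[Main Lemma 2]\label{l-main2}
If $R$ is a relator, then $\Psi(R)=0$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t-layer}]
Let $\Delta(F)$ be the difference of the two sides. The linear functional
$\Delta$ vanishes at $1$, and by the main lemmas it vanishes at every
relator. Suppose that $\Delta\ne0$. After multiplying $\Delta$ by a nonzero
element of $K$, we may assume that its finitely many values
$\Delta(\bx^\bb)$ lie in $\mathbb Q[q]$ and are not all divisible by $q$.

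Among the $\bb$ for which $q$ does not divide $\Delta(\bx^\bb)$, choose one
with $\sum_i i\,b_i$ minimal. Since $\Delta(1)=0$, we have
$\bb\ne\mathbf 0$, so $b_j\ge1$ for some $j$. Then
$\bx^{\bb-\be_j}\lambda_j$ is a relator, and
\[
0=\Delta(\bx^{\bb-\be_j}\lambda_j)\equiv
\Delta(\bx^\bb)+\sum_{l<j}[a_l]\,\Delta(\bx^{\bb-\be_j+\be_l})\pmod q .
\]
By minimality, $q$ divides every term of the last sum. Hence it divides
$\Delta(\bx^\bb)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-dyson}]
We have $D_n(\bx,\ba+\be_0,q)=P\cdot D_n(\bx,\ba,q)$, where
\[
P=\prod_{j=1}^n\Bigl(1-q^{a_0}\frac{x_0}{x_j}\Bigr)
=\sum_{J\subseteq\{1,\dots,n\}}\ \prod_{j\in J}
\Bigl(-q^{a_0}\frac{x_0}{x_j}\Bigr)\in\V .
\]
The monomial indexed by $J$ has $I(\bb)=J$ and
$L_\bb(T)=-\sum_{j\in J}W_j$. Applying \eqref{e-Psi} and summing first over
$J\supseteq T$, we get
\[
\Psi(P)=\sum_{T\subseteq\{1,\dots,n\}}\frac{[\,|\ba|+1]}{[W+1]}
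\prod_{j\in T}q^{a_0-W_j}
\prod_{j\in\{1,\dots,n\}\setminus T}\bigl(1-q^{a_0-W_j}\bigr).
\]
If $T\ne\{1,\dots,n\}$, then the least $j\ge1$ outside $T$ has $W_j=a_0$,
so the summand is zero. If $T=\{1,\dots,n\}$, then $W_1=\dots=W_n=W=a_0$.
Theorem \ref{t-layer} therefore gives
\[
\CT_\bx D_n(\bx,\ba+\be_0,q)
=\frac{1-q^{|\ba|+1}}{1-q^{a_0+1}}\,\CT_\bx D_n(\bx,\ba,q).
\]
By Lemma \ref{l-rot}, the same recurrence holds with any index in place of
$0$. The $q$-multinomial coefficient satisfies these recurrences too, and
both equal $1$ at $\ba=\mathbf 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Let $\bx^\bb$ be the monomial in \eqref{e-main}, so that $I(\bb)=I_0$.
Since $|\bb|=0$, we have $L_\bb(T)=-\sum_l b_l(W-W_l)=L(T)$. By Theorems
\ref{t-layer} and \ref{t-dyson}, it remains to identify $\Psi(\bx^\bb)$
with the sum in \eqref{e-main}. Substitute
\[
\frac{[\,|\ba|+1]}{[W+1]}
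=\frac{1-q^{\sigma(T)}}{1-q^{1+|\ba|-\sigma(T)}}+q^{\sigma(T)}
\]
into \eqref{e-Psi}. The first term vanishes for $T=\varnothing$ and
produces the required sum. The second term produces
$\sum_{T\subseteq I_0}(-1)^{|T|}q^{L_\bb(T)+\sigma(T)}$. As $b_0=-1$, the
coefficient of $w_0$ in \eqref{e-Lb} is $1$, so
$L_\bb(T)+\sigma(T)=L_\bb(T)+|\ba|-W$ does not involve $w_0$. Thus the
summands for $T$ and $T\cup\{0\}$ cancel for each
$T\subseteq I_0\setminus\{0\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-sills}]
The sum in \eqref{e-main} has the single term $T=\{0\}$, and
$L(\{0\})=a_1+\dots+a_{r-1}$.
\end{proof}

\section{Two basic lemmas}

The first lemma is Alon's Combinatorial Nullstellensatz \cite{alon}. We
recall the interpolation proof from \cite{kp,lason}.

\begin{lem}\label{l-grid}
Let $A_0,\dots,A_n\subset K$ with $|A_i|=d_i+1$. If $G\in K[x_0,\dots,x_n]$
has degree at most $|\bd|$ and vanishes on $A_0\times\dots\times A_n$, then
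the coefficient of $\bx^\bd$ in $G$ is zero.
\end{lem}
\begin{proof}
By Lagrange interpolation, the functional
\[
f\longmapsto\sum_{u\in A_i}\frac{f(u)}{\prod_{v\in A_i\setminus\{u\}}(u-v)}
\]
sends $x_i^{d_i}$ to $1$ and all lower powers of $x_i$ to $0$. Apply these
$n+1$ functionals to $G$, one in each variable. The result is $0$, since
$G$ vanishes on the grid. It is also the coefficient of $\bx^\bd$, since
every other monomial of $G$ has degree less than $d_i$ in some $x_i$.
\end{proof}

The second lemma is the key step.

\begin{lem}\label{l-tile}
Let $\alpha_0,\dots,\alpha_n$ be integers with
$0\le\alpha_i\le|\ba|+1-a_i$ for all $i$ and with $\alpha_0\ge1$. At the
point $\bx=(q^{\alpha_0},\dots,q^{\alpha_n})$, either $D_n(\bx,\ba,q)=0$ or
$\lambda_0(\bx)=q\,[\,|\ba|+1]$.
\end{lem}
\begin{proof}
For $i<j$, the factor $(x_i/x_j)_{a_i}(qx_j/x_i)_{a_j}$ vanishes when
$-a_j\le\alpha_j-\alpha_i\le a_i-1$. So if $D_n(\bx,\ba,q)\ne0$, then
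\begin{equation}\label{e-space}
\alpha_j\ge\alpha_i+a_i\quad\text{or}\quad\alpha_i-1\ge\alpha_j+a_j
\qquad\text{for all } i<j .
\end{equation}
Hence the blocks $B_l=\{s\in\mathbb Z:\alpha_l\le s<\alpha_l+a_l\}$, which
may be empty, are pairwise disjoint subsets of $\{0,\dots,|\ba|\}$. They
have $|\ba|$ elements in all, so they miss exactly one element of this set.

The number $\alpha_0-1$ lies in $\{0,\dots,|\ba|\}$ but not in $B_0$. By
\eqref{e-space} with $i=0$, it lies in no other block either. It is
therefore the missing element, and summing $q^{s+1}$ over
$0\le s\le|\ba|$ gives
\[
q\,[\,|\ba|+1]=q^{\alpha_0}+q\sum_{l=0}^n[a_l]\,q^{\alpha_l}
=\lambda_0(\bx).\qedhere
\]
\end{proof}

\section{Proof of Main Lemma 1}

Let $R=\bx^\bc\lambda_j$. In the notation of Lemma \ref{l-rot}, we have
$\lambda_j(\bx)=y_0+q\sum_l[a'_l]\,y_l$, which is the form $\lambda_0$ for
$\by$ and $\ba'$. Also, $\bx^\bc$ is a power of $q$ times $\by^{\bc'}$,
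where $\bc'=(c_j,\dots,c_n,c_0,\dots,c_{j-1})$. So we may assume that
$j=0$, and then $c_0\ge0$.

Put $d_0=|\ba|-a_0$ and $d_i=|\ba|+1-a_i$ for $i\ge1$, and let
\[
G=\bx^{\bd+\bc}\,\bigl(\lambda_0(\bx)-q\,[\,|\ba|+1]\bigr)\,D_n(\bx,\ba,q).
\]
Every exponent of $x_i$ in $D_n$ is at least $-(|\ba|-a_i)$, while
$d_i+c_i\ge|\ba|-a_i$ for all $i$. Thus $G$ is a polynomial. Since $D_n$ is
homogeneous of degree $0$ and $|\bc|=-1$, it is the sum of $\bx^\bd RD_n$,
which is homogeneous of degree $|\bd|$, and a part of degree $|\bd|-1$. The
coefficient of $\bx^\bd$ in $G$ is therefore $\CT_\bx RD_n$.

By Lemma \ref{l-tile}, $G$ vanishes on the product of the sets
\[
A_0=\{q,q^2,\dots,q^{d_0+1}\},\qquad
A_i=\{1,q,\dots,q^{d_i}\}\quad(1\le i\le n).
\]
Lemma \ref{l-grid} now gives $\CT_\bx RD_n=0$.\qed

\section{Proof of Main Lemma 2}

Let $R=\bx^\bc\lambda_j$. For $T\subseteq I(\bc)$, define a point
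$\mathbf z^T=(z_0,\dots,z_n)$ by $z_l=q^{W_l}$ for $l\notin T$ and $z_l=0$
for $l\in T$. We have $I(\bc+\be_l)=I(\bc)\setminus\{l\}$ and
$L_{\bc+\be_l}(T)=L_\bc(T)+W_l$. Applying \eqref{e-Psi} to each monomial
$\bx^\bc x_l$ and using linearity, we obtain
\[
\Psi(R)=[\,|\ba|+1]\sum_{T\subseteq I(\bc)}(-1)^{|T|}q^{L_\bc(T)}\,
\frac{\lambda_j(\mathbf z^T)}{[W+1]}.
\]
Now $[a_l]z_l=[W_{l+1}]-[W_l]$ for every $l$, and $j\notin T$ because
$c_j\ge0$. So the sums in \eqref{e-lambda} telescope:
\[
\lambda_j(\mathbf z^T)=q^{W_j}+[W_j]+q\bigl([W]-[W_j]\bigr)=1+q[W]=[W+1].
\]
It remains to show that
$\sum_{T\subseteq I(\bc)}(-1)^{|T|}q^{L_\bc(T)}=0$.

Let $k$ be the least index with $c_0+\dots+c_k<0$, which exists since
$|\bc|=-1$. As $c_k\ge-1$, we must have $c_k=-1$ and $c_0+\dots+c_k=-1$.
Hence $k\in I(\bc)$ and $c_{k+1}+\dots+c_n=0$. By \eqref{e-Lb}, $L_\bc(T)$
does not involve $w_k$, so the summands for $T$ and $T\cup\{k\}$ cancel for
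each $T\subseteq I(\bc)\setminus\{k\}$.\qed

\section{Concluding Remark}

The proof shows why the first layer is special. A squarefree denominator
lengthens the grid by only one step, so the blocks in Lemma \ref{l-tile}
leave a single position uncovered, and that position can be read off from
$x_0$. A denominator containing a square would leave two or more positions
uncovered, and $\lambda_0$ need no longer be constant. We do not know
whether relations of higher degree give a comparably short treatment of
those coefficients.

\begin{thebibliography}{99}
\small

\bibitem{alon} N. Alon, Combinatorial Nullstellensatz, \emph{Combin.
Probab. Comput.} 8 (1999), 7--29.

\bibitem{andrews} G. E. Andrews, Problems and prospects for basic
hypergeometric functions, in \emph{Theory and Application of Special
Functions}, Academic Press, New York, 1975, 191--224.

\bibitem{dyson} F. J. Dyson, Statistical theory of the energy levels of
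complex systems I, \emph{J. Math. Phys.} 3 (1962), 140--156.

\bibitem{ez} S. B. Ekhad and D. Zeilberger, How to extend K\'arolyi and
Nagy's BRILLIANT proof of the Zeilberger--Bressoud $q$-Dyson theorem in
order to evaluate ANY coefficient of the $q$-Dyson product,
arXiv:1308.2983.

\bibitem{gx} I. M. Gessel and G. Xin, A short proof of the
Zeilberger--Bressoud $q$-Dyson theorem, \emph{Proc. Amer. Math. Soc.} 134
(2006), 2179--2187.

\bibitem{good} I. J. Good, Short proof of a conjecture by Dyson,
\emph{J. Math. Phys.} 11 (1970), 1884.

\bibitem{kadell} K. W. J. Kadell, Aomoto's machine and the Dyson constant
term identity, \emph{Methods Appl. Anal.} 5 (1998), 335--350.

\bibitem{kp} R. N. Karasev and F. V. Petrov, Partitions of nonzero elements
of a finite field into pairs, \emph{Israel J. Math.} 192 (2012), 143--156.

\bibitem{klw} Gy. K\'arolyi, A. Lascoux and S. O. Warnaar, Constant term
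identities and Poincar\'e polynomials, \emph{Trans. Amer. Math. Soc.} 367
(2015), 6809--6836.

\bibitem{kn} Gy. K\'arolyi and Z. L. Nagy, A simple proof of the
Zeilberger--Bressoud $q$-Dyson theorem, \emph{Proc. Amer. Math. Soc.} 142
(2014), 3007--3011.

\bibitem{knpv} Gy. K\'arolyi, Z. L. Nagy, F. V. Petrov and V. Volkov, A new
approach to constant term identities and Selberg-type integrals,
\emph{Adv. Math.} 277 (2015), 252--282.

\bibitem{lason} M. Laso\'n, A generalization of Combinatorial
Nullstellensatz, \emph{Electron. J. Combin.} 17 (2010), N32.

\bibitem{lxz} L. Lv, G. Xin and Y. Zhou, A family of $q$-Dyson style
constant term identities, \emph{J. Combin. Theory Ser. A} 116 (2009),
12--29; arXiv:0706.1009.

\bibitem{sills} A. V. Sills, Disturbing the Dyson conjecture, in a
generally GOOD way, \emph{J. Combin. Theory Ser. A} 113 (2006), 1368--1380.

\bibitem{st87} J. R. Stembridge, First layer formulas for characters of
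$SL(n,\mathbb C)$, \emph{Trans. Amer. Math. Soc.} 299 (1987), 319--350.

\bibitem{st88} J. R. Stembridge, A short proof of Macdonald's conjecture
for the root systems of type $A$, \emph{Proc. Amer. Math. Soc.} 102 (1988),
777--786.

\bibitem{wilson} K. G. Wilson, Proof of a conjecture by Dyson,
\emph{J. Math. Phys.} 3 (1962), 1040--1043.

\bibitem{zb} D. Zeilberger and D. M. Bressoud, A proof of Andrews'
$q$-Dyson conjecture, \emph{Discrete Math.} 54 (1985), 201--224.

\bibitem{zhou} Y. Zhou, On Kadell's two conjectures for the $q$-Dyson
product, \emph{Electron. J. Combin.} 18(2) (2011), P2.

\end{thebibliography}

\end{document}
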